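\documentclass[11pt]{amsart}
\usepackage{fullpage,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\sgn}{sgn}

\title[A short proof of explicit estimates for $S(T)$ and $N(T)$]
{A short proof of explicit estimates for the argument and zero-counting
function of the Riemann zeta-function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Riemann zeta-function, explicit formula, explicit estimates}
\subjclass[2020]{Primary 11M06, 11M26}

\begin{document}

\begin{abstract}
Let $N(T)$ count the non-trivial zeros of the Riemann zeta-function with
ordinates in $(0,T]$. We give a short proof, checkable by hand, that
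\[
\left|N(T)-\frac{T}{2\pi}\log\left(\frac{T}{2\pi e}\right)\right|
\le\min\{0.0995\log T+4.758,\ 0.1115\log T+3.674\}
\]
for $T\ge1$. This implies both estimates in the main theorem of Bellotti and
Wong. The proof combines the classical explicit formula with an elementary
inequality for the hyperbolic secant. It also yields the leading coefficient
$\frac1{4\pi}+o(1)$ as $T\to\infty$.
\end{abstract}

\maketitle

\section{Introduction}

This article concerns explicit bounds for the difference between
\[
N(T)=\#\{\rho=\beta+i\gamma\mid \zeta(\rho)=0,\ 0<\beta<1,\ 0<\gamma\le T\}
\quad\text{and}\quad
M(T)=\frac{T}{2\pi}\log\left(\frac{T}{2\pi e}\right),
\]
where zeros are counted with multiplicity. Such bounds go back to von Mangoldt
\cite{vM} and are a basic input to explicit forms of the prime number theorem.
Bellotti and Wong \cite[Theorem 1.1]{BW} showed that, for all $T\ge e$,
\begin{align}
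|N(T)-M(T)|&\le0.10076\log T+0.24460\log\log T+8.08344,\label{bw1}\\
|N(T)-M(T)|&\le0.11200\log T+0.12567\log\log T+3.77417.\label{bw2}
\end{align}
Our aim is a simple proof of their theorem, in the following stronger form.

\begin{theorem}\label{main}
If $T\ge1$, then
\[
|N(T)-M(T)|\le0.0995\log T+4.758
\]
and
\[
|N(T)-M(T)|\le0.1115\log T+3.674.
\]
In particular, \eqref{bw1} and \eqref{bw2} hold for all $T\ge e$.
\end{theorem}

Table \ref{history} lists some of the known results of the shape
\begin{equation}\label{shape}
|N(T)-M(T)|\le C_1\log T+C_2\log\log T+C_3\qquad(T\ge T_0).
\end{equation}

\begin{table}[htbp]
\centering
\begin{tabular}{|l||c|c|c|c|}
\hline
 & $C_1$ & $C_2$ & $C_3$ & $T_0$\\ \hline
von Mangoldt \cite{vM} & 0.4320 & 1.9167 & 13.0788 & 28.558\\ \hline
Backlund \cite{Bac} & 0.1370 & 0.4430 & 5.2250 & 200\\ \hline
Rosser \cite{Ros} & 0.1370 & 0.4430 & 2.4630 & 2\\ \hline
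Hasanalizade--Shen--Wong \cite{HSW} (as corrected in \cite{BW})
 & 0.1038 & 0.2573 & 9.4925 & $e$\\ \hline
Bellotti--Wong \cite{BW} & 0.10076 & 0.24460 & 8.08344 & $e$\\ \hline
Amberger \cite{Amb} (revised version) & 0.097 & 0 & 4.807 & 1\\ \hline
Bellotti--Wong \cite{BWArtin} & 0.0946 & 0 & 5.746 & 1\\ \hline
\end{tabular}
\caption{Earlier constants in \eqref{shape}}\label{history}
\end{table}

The proof in \cite{BW} uses Jensen's formula, Backlund's trick, explicit
subconvexity bounds on several vertical lines, the Phragm\'en--Lindel\"of
principle, and Platt's computation of the zeros up to height about
$3\cdot10^{10}$. Amberger \cite{Amb} found a more direct route. He bounds the
contribution of each zero by a harmonic function whose sum over the zeros can be
evaluated in $\Re s>1$. His key inequality has four numerically tuned parameters
and is proved by computer, in ball arithmetic. The refinement in \cite{BWArtin}
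has a fifth parameter.

We also work one zero at a time, but our key inequality comes down to
$\sin\phi\ge2\phi/\pi$ on $[0,\pi/2]$. It gives the general result below, from
which Theorem \ref{main} will be deduced. As usual,
$S(T)=\frac1\pi\arg\zeta(\frac12+iT)$, which we take to be right-continuous at
the ordinates of zeros.

\begin{theorem}\label{general}
Let $0<\eta\le\frac12$ and $T\ge2\pi$. Then
\[
\max\left\{|S(T)|,\ \left|N(T)-M(T)-\frac78\right|\right\}
\le\frac{1+2\eta}{4\pi}\log T+B(\eta),
\]
where
\[
B(\eta)=\frac1\pi\left(2+\frac1\eta+\log\left(1+\frac1\eta\right)\right).
\]
\end{theorem}

\begin{remark}
Besides \cite{Amb}, the proof draws on the following earlier ideas.

\noindent(i) Goldston and Gonek \cite{GG} bounded $S(T)$ under the Riemann
hypothesis by inserting majorants and minorants of an interval into the explicit
formula; see also \cite{CCM}. We follow their plan. As we assume no hypothesis,
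our inequalities must hold on a whole strip.

\noindent(ii) The function $1/\cosh z$ has positive real part for
$|\Im z|<\pi/2$. This fact underlies the unconditional discriminant bounds of
Odlyzko and Poitou (see \cite{Odl}). B\"uthe \cite{But} applied the explicit
formula to the convolution of an interval with a hyperbolic secant, which is our
function $f$ in \eqref{fg}, in order to certify that a list of zeros is complete.

\noindent(iii) What we add is Lemma \ref{key}: throughout the strip, the error
made by this smoothing is bounded by the real part of the kernel itself. The lemma
is an analogue of Vaaler's form \cite{Vaa} of Beurling's inequality, in which the
Fej\'er kernel bounds the error on the real line. We do not know of an earlier
source for it.
\end{remark}

Allowing $\eta$ to depend on $T$ lowers the leading coefficient to
$\frac1{4\pi}=0.07957\ldots$, which is less than every $C_1$ in
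Table \ref{history}.

\begin{corollary}\label{cor}
If $T\ge e^8$, then $|S(T)|$ and $|N(T)-M(T)-\frac78|$ are both at most
\[
\frac{\log T}{4\pi}+\frac{\sqrt{2\log T}}{\pi}
+\frac1\pi\log\left(1+\sqrt{\tfrac12\log T}\right)+\frac2\pi.
\]
\end{corollary}

\section{Preliminaries}

We need only classical facts. Let
\[
\vartheta(t)=\Im\log\Gamma\left(\frac14+\frac{it}2\right)-\frac t2\log\pi
\]
be the Riemann--Siegel theta function. It is odd, and the Riemann--von Mangoldt
identity reads
\begin{equation}\label{RvM}
N(T)=1+\frac{\vartheta(T)}{\pi}+S(T).
\end{equation}
To a non-trivial zero $\rho=\beta+i\gamma$ we attach the point
$z_\rho=(\rho-\frac12)/i$, so that $\Re z_\rho=\gamma$ and
$|\Im z_\rho|<\frac12$. Integrals without limits are over $\mathbb R$, and
$\widehat h(u)=\int h(t)e^{-iut}\,dt$.

\begin{lemma}[Guinand--Weil explicit formula]\label{explicit}
Let $h$ be even and real on $\mathbb R$. Suppose that, for some $\varepsilon>0$,
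it is holomorphic and $O((1+|z|)^{-2})$ on the strip
$|\Im z|\le\frac12+\varepsilon$. Then
\[
\sum_\rho h(z_\rho)=2h\left(\frac i2\right)+\frac1\pi\int h(t)\vartheta'(t)\,dt
-\frac1\pi\sum_{n\ge2}\frac{\Lambda(n)}{\sqrt n}\,\widehat h(\log n).
\]
\end{lemma}

See \cite[Lemma 1]{GG}, and compare \cite[Theorem 5.12]{IK}. This identity is
unconditional. It is the residue theorem for $h((s-\frac12)/i)$ times the
logarithmic derivative of $\pi^{-s/2}\Gamma(s/2)\zeta(s)$, combined with the
functional equation and the Euler product.

A rough form of Stirling's formula will suffice.

\begin{lemma}\label{stirling}
If $T\ge2\pi$, then
\[
\left|\frac{\vartheta(T)}\pi-M(T)+\frac18\right|\le0.03
\qquad\text{and}\qquad
2\vartheta'(T)\le\log T-\frac74.
\]
\end{lemma}

\begin{proof}
For $\Re z>0$, Stirling's formula \cite[Ch.~8, \S4]{Olv} states that
\[
\log\Gamma(z)=\left(z-\frac12\right)\log z-z+\frac12\log2\pi+\mu(z),
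\qquad
\mu(z)=\int_0^\infty\frac{\{t\}(1-\{t\})}{2(z+t)^2}\,dt.
\]
Take $z=\frac14+\frac{iT}2$. From $\{t\}(1-\{t\})\le\frac14$ and
$|z+t|^2\ge t^2+T^2/4$ we get $|\mu(z)|\le\pi/(8T)$ and $|\mu'(z)|\le1/T^2$. Hence
\[
\vartheta(T)-\pi M(T)+\frac\pi8
=\frac T4\log\left(1+\frac1{4T^2}\right)+\frac14\arctan\frac1{2T}+\Im\mu(z)
\]
has absolute value at most $(\frac1{16}+\frac18+\frac\pi8)/T<0.03\pi$. Also,
\[
2\vartheta'(T)=\log\frac{|z|}\pi-\Re\frac1{2z}+\Re\mu'(z)
\le\log\frac T{2\pi}+\frac9{8T^2}\le\log T-\frac74.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{general}}

Fix $T\ge2\pi$ and put $a=\frac12+\eta$, so that $\frac12<a\le1$. On the strip
$|\Im z|<a$, define the holomorphic functions
\[
k(z)=\frac1{2a\cosh(\pi z/(2a))}\qquad\text{and}\qquad K(z)=\int_0^zk(w)\,dw.
\]
Then $k$ is even and $K$ is odd. The Fourier transform of $k$ is well known, and
its expansion at $u=0$ gives the moments:
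\begin{equation}\label{moments}
\widehat k(u)=\frac1{\cosh au},\qquad \int k(v)\,dv=1,\qquad
\int v^2k(v)\,dv=a^2.
\end{equation}

\subsection{Defining the test functions}
We adopt the convention $\sgn0=1$.

\begin{lemma}\label{key}
If $z=x+iy$ with $|y|<a$, then
\[
\left|\tfrac12\sgn x-\Re K(z)\right|\le a\Re k(z).
\]
\end{lemma}

\begin{proof}
Replacing $z$ by $-z$ if $x<0$, we may assume that $x\ge0$. Put $X=\pi x/(2a)$ and
$Y=\pi y/(2a)$, and write
\[
\sinh X+i\cos Y=re^{i\phi},\qquad 0<r\le\cosh X,\quad 0<\phi\le\frac\pi2.
\]
Since $|\cosh(X+iY)|^2=\sinh^2X+\cos^2Y$, we have
\[
a\Re k(z)=\frac{\cosh X\cos Y}{2(\sinh^2X+\cos^2Y)}
=\frac{\cosh X}{r}\cdot\frac{\sin\phi}2\ge\frac{\sin\phi}2\ge\frac\phi\pi.
\]
On the other hand, $K(iy)$ is purely imaginary, so the same formula for $\Re k$
gives
\[
\Re K(z)=\int_0^x\Re k(t+iy)\,dt
=\frac1\pi\arctan\frac{\sinh X}{\cos Y}=\frac12-\frac\phi\pi.\qedhere
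\]
\end{proof}

Our test functions are $h_\pm=f\pm g$, where
\begin{equation}\label{fg}
f(z)=\int_{-T}^Tk(z-t)\,dt=K(T+z)+K(T-z),\qquad g(z)=ak(T+z)+ak(T-z).
\end{equation}
As $\mathbf 1_{[-T,T]}(x)=\frac12\sgn(T+x)+\frac12\sgn(T-x)$, Lemma \ref{key} at
the points $T\pm z$ shows that
\begin{equation}\label{pointwise}
\left|\mathbf 1_{[-T,T]}(\Re z)-\Re f(z)\right|\le\Re g(z)\qquad(|\Im z|<a).
\end{equation}
The non-trivial zeros are non-real and come in conjugate pairs, so exactly $2N(T)$
of them have $|\gamma|\le T$. Summing \eqref{pointwise} over the points $z_\rho$,
we obtain
\begin{equation}\label{sandwich}
\frac12\Re\sum_\rho h_-(z_\rho)\le N(T)\le\frac12\Re\sum_\rho h_+(z_\rho).
\end{equation}

The functions $h_\pm$ are even, are real on $\mathbb R$, and decay exponentially
on $|\Im z|\le\frac12+\frac\eta2$. By \eqref{moments},
\[
\widehat h_\pm(u)=\frac{2(\sin Tu\pm au\cos Tu)}{u\cosh au}.
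\]
Since $k$ is even and $\vartheta$ is odd, Fubini's theorem gives
\[
\int f(t)\vartheta'(t)\,dt
=\int k(v)\bigl(\vartheta(v+T)-\vartheta(v-T)\bigr)\,dv
=2\int k(v)\vartheta(T+v)\,dv.
\]
The same symmetries give
$\int g(t)\vartheta'(t)\,dt=2a\int k(v)\vartheta'(T+v)\,dv$. Therefore
Lemma \ref{explicit} yields
\begin{equation}\label{three}
\frac12\sum_\rho h_\pm(z_\rho)=h_\pm\left(\frac i2\right)
+\frac1\pi\int k(v)\bigl(\vartheta(T+v)\pm a\vartheta'(T+v)\bigr)\,dv-P_\pm,
\end{equation}
where
\[
P_\pm=\frac1\pi\sum_{n\ge2}\frac{\Lambda(n)}{\sqrt n\log n}\cdot
\frac{\sin(T\log n)\pm a(\log n)\cos(T\log n)}{\cosh(a\log n)}.
\]

\subsection{Estimating the sum over prime powers}

\begin{lemma}\label{primes}
We have $|P_\pm|\le B(\eta)$.
\end{lemma}

\begin{proof}
For real $\alpha$ and $x\ge0$,
\[
\frac{|\sin\alpha\pm x\cos\alpha|}{\cosh x}
\le\frac{\sqrt{1+x^2}}{\cosh x}\le(1+2x)e^{-x}.
\]
When $x\le1$, the last step follows from $\sqrt{1+x^2}\le\cosh x$ and
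$e^x\le1+2x$. When $x\ge1$, it follows from $\sqrt{1+x^2}\le x+\frac12$ and
$\cosh x\ge e^x/2$. Taking $x=a\log n$, we find that
\[
\pi|P_\pm|\le\sum_{n\ge2}\frac{\Lambda(n)}{n^{1+\eta}}
\left(\frac1{\log n}+2a\right)
=\log\zeta(1+\eta)-(1+2\eta)\frac{\zeta'}{\zeta}(1+\eta).
\]
It remains to insert the familiar bounds $\zeta(1+\eta)\le1+1/\eta$ and
$-\frac{\zeta'}\zeta(1+\eta)\le1/\eta$. The first is the integral test. For the
second, $\log n\le\sum_{m<n}1/m$ gives
\[
-\zeta'(1+\eta)\le\sum_{m\ge1}\frac1m\sum_{n>m}\frac1{n^{1+\eta}}
\le\sum_{m\ge1}\frac1{\eta\,m^{1+\eta}}=\frac{\zeta(1+\eta)}\eta.\qedhere
\]
\end{proof}

\subsection{Estimating the gamma factor}

\begin{lemma}\label{gamma}
We have
\[
0\le\int k(v)\vartheta(T+v)\,dv-\vartheta(T)\le\frac{a^2}2
\qquad\text{and}\qquad
\int k(v)\vartheta'(T+v)\,dv\le\vartheta'(T)+\frac{a^2}{2T}.
\]
\end{lemma}

\begin{proof}
Put $b_m=2m+\frac12$. By the partial fraction expansion of $\Gamma'/\Gamma$, for
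real $u$ and $w$,
\[
\vartheta'(u)-\vartheta'(w)=(u^2-w^2)Q(u,w),\qquad
Q(u,w)=\sum_{m\ge0}\frac{b_m}{(b_m^2+u^2)(b_m^2+w^2)}.
\]
Telescoping gives $\sum_{m\ge1}b_m^{-2}\le\sum_{m\ge1}(b_m^2-1)^{-1}=\frac13$.
As $T>6$, it follows that for $u\ge T$,
\[
0<Q(u,w)\le\sum_{m\ge0}\frac1{b_m(b_m^2+T^2)}
\le\frac2{T^2}+\frac1{2T}\sum_{m\ge1}\frac1{b_m^2}\le\frac1{2T}.
\]
Thus $0\le\vartheta'(T+v)-\vartheta'(T-v)\le2v$ for $v\ge0$. By integration and
symmetry,
\[
0\le\vartheta(T+v)+\vartheta(T-v)-2\vartheta(T)\le v^2\qquad(v\in\mathbb R).
\]
Next, $Q(T,w)$ decreases with $|w|$, so $(w^2-T^2)Q(T,w)\le(w^2-T^2)Q(T,T)$ for
every real $w$. With $w=T+v$, this says that
\[
\vartheta'(T+v)-\vartheta'(T)\le(2Tv+v^2)Q(T,T)\qquad(v\in\mathbb R).
\]
Now integrate the last two displays against the positive even function $k$, and
use \eqref{moments}.
\end{proof}

\subsection{Conclusion}
For the term in \eqref{three} that comes from the pole, take $z=i/2$ in
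\eqref{pointwise}. Since $|\cosh(X+iY)|\ge\sinh X$, we get
\[
\left|\Re h_\pm\left(\frac i2\right)-1\right|\le2\Re g\left(\frac i2\right)
\le\frac2{\sinh(\pi T/(2a))}\le\frac2{\sinh(\pi^2)}<0.01.
\]
We insert this bound and Lemmata \ref{primes} and \ref{gamma} into
\eqref{sandwich} and \eqref{three}. In view of \eqref{RvM}, the outcome is
\[
|S(T)|\le\frac a{2\pi}\left(2\vartheta'(T)+a+\frac{a^2}T\right)+B(\eta)+0.01.
\]
By Lemma \ref{stirling}, the expression in parentheses is at most
$\log T-\frac74+1+\frac16=\log T-\frac7{12}$. As
$\frac a{2\pi}\cdot\frac7{12}>\frac7{48\pi}>0.04$, we arrive at
\[
|S(T)|+0.03\le\frac{1+2\eta}{4\pi}\log T+B(\eta).
\]
Finally, $|N(T)-M(T)-\frac78|\le|S(T)|+0.03$ by \eqref{RvM} and
Lemma \ref{stirling}. Theorem \ref{general} is proved.\qed

\section{Proofs of Theorem \ref{main} and Corollary \ref{cor}}

By Theorem \ref{general}, the estimate \eqref{shape} holds for $T\ge2\pi$ with
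\[
C_1=\frac{1+2\eta}{4\pi},\qquad C_2=0,\qquad C_3=\frac78+B(\eta).
\]
Table \ref{values} shows three choices of $\eta$.

\begin{table}[htbp]
\centering
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|c|c|c|}
\hline
$\eta$ & $C_1$ & $C_3$\\ \hline
$\frac15$ & $\frac7{20\pi}<0.1115$ & $\frac78+\frac1\pi(7+\log6)<3.674$\\ \hline
$\frac18$ & $\frac5{16\pi}<0.0995$ & $\frac78+\frac1\pi(10+\log9)<4.758$\\ \hline
$\frac3{32}$ & $\frac{19}{64\pi}<0.0945$
 & $\frac78+\frac1\pi(\frac{38}3+\log\frac{35}3)<5.690$\\ \hline
\end{tabular}
\caption{Constants given by Theorem \ref{general}}\label{values}
\end{table}

Suppose now that $1\le T\le2\pi$. On this interval $M$ is negative and decreasing,
and $M(2\pi)=-1$. Hence, using the first row of Table \ref{values} at height
$2\pi$,
\[
0\le N(T)-M(T)\le N(2\pi)+1\le0.1115\log(2\pi)+3.674<4.
\]
The integer $N(2\pi)+1$ is therefore at most $3$, and so $|N(T)-M(T)|\le3$. Thus
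all three rows are valid for every $T\ge1$. The first two rows are the bounds of
Theorem \ref{main}. They imply \eqref{bw2} and \eqref{bw1} term by term, because
$\log\log T\ge0$ for $T\ge e$.

Corollary \ref{cor} is Theorem \ref{general} with $\eta=\sqrt{2/\log T}$, which is
at most $\frac12$ when $T\ge e^8$.\qed

\begin{remark}
The third row of Table \ref{values} improves on the last row of
Table \ref{history} for all $T\ge1$. We have not optimised the constant term,
however, and the computer-assisted bounds remain sharper in some bounded ranges of
$T$. For instance, at $C_1=0.097$ Theorem \ref{general} gives $C_3=5.16$, whereas
\cite{Amb} has $4.807$.
\end{remark}

\end{document}
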